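\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\newcommand{\sth}{{\scriptscriptstyle\rm III}}
\newcommand{\bt}{\bar t}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\Rc}{\check R}
\newcommand{\vac}{|0\rangle}
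\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf Monodromy action on Bethe vectors in elliptic\\[2mm] integrable models of arbitrary Lie type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Quantum integrable models with elliptic dynamical $R$-matrices are studied by the algebraic Bethe ansatz. A finite formula is proved for the action of every monodromy matrix entry on off-shell Bethe vectors. It holds for every simple Lie algebra, and more generally for every symmetrizable Kac--Moody algebra. The auxiliary space may have any highest weight, and the vacuum eigenvalues are arbitrary meromorphic functions of the spectral parameter. For $\mathfrak o_{2n+1}$ the $R$-matrix is shown to be that of Jimbo, Miwa and Okado, and the formula becomes an explicit elliptic deformation of the action formula of Liashyk and Pakuliak.
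\end{abstract}

\section{Introduction}

Calculations with Bethe vectors in higher rank rest on action formulas. Such a formula expresses $T_{i,j}(z)\BB(\bt)$, where $T_{i,j}(z)$ is a monodromy entry and $\BB(\bt)$ an off-shell Bethe vector, through other off-shell Bethe vectors. Liashyk and Pakuliak \cite[Theorem 3.1]{LP} obtained one for the models with the rational $\mathfrak o_{2n+1}$-invariant $R$-matrix of \cite{ZZ}. The case of $\mathfrak{gl}(m|n)$ is treated in \cite{HLPRS}, and trigonometric models in \cite{LP2}. Recently Liashyk, Pakuliak and Ragoucy \cite{LPR1,LPR2} covered the rational models of all four classical series. In these works the auxiliary space is the vector representation.

The rational and trigonometric $R$-matrices are degenerations of the elliptic ones \cite{JMO,F}, which depend on an additional dynamical parameter. The algebraic Bethe ansatz for elliptic quantum groups has been developed for $\mathfrak{sl}_2$ \cite{FV}, $\mathfrak{sl}_n$ \cite{HSY} and $\mathfrak o_3$ \cite{MN}. Action formulas for the eight-vertex model are given in \cite{KS}. The zero modes used in \cite{LP,LPR1} come from an expansion at infinity, so that method is not available on an elliptic curve.

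In this paper we prove the action formula in the elliptic case (Theorem~\ref{main}), with no restriction on the Lie type or on the highest weight of the auxiliary space. As in \cite{LP}, the model is not assumed to be a spin chain: we use only the $RTT$ relations and a reference state. The main step is that the monodromy matrix carries the Bethe vector of one composite model to that of the opposite one. The action formula is a residue of this identity.

Several ingredients come from earlier work. Elliptic shuffle algebras are due to Feigin and Odesskii \cite{FO}, and were treated as sheaves by Yang and Zhao \cite{YZ}. The description of simple modules by iterated residues follows Negu\c t \cite{N}. Finite-dimensional simple modules of elliptic quantum groups were classified in \cite{GTL}. The coproduct property of weight functions and the construction of $R$-matrices as transition matrices between them go back to \cite{TV}; see also \cite{EKP,AO}. Our definition of Bethe vectors adapts \cite{AO2}, in a basis of the kind introduced in \cite{MS}. We prove the versions of these constructions that we need.

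Section~\ref{sec2} introduces the $R$-matrices, the models and the Bethe vectors. Section~\ref{sec3} contains the action formula, its derivation from two propositions, and its explicit form for $\mathfrak o_{2n+1}$. The auxiliary propositions are proved in Section~\ref{sec4}.

\section{Elliptic $R$-matrices and $RTT$ algebra}\label{sec2}

Let $\g$ be a symmetrizable Kac--Moody algebra with Cartan subalgebra $\mathfrak h$. Its simple roots $\beta_s$ are labelled by integers $s$, called colours, and $(\beta_s,\beta_{s'})\in\QQ$. Put $Q_+=\sum_s\mathbb Z_{\ge0}\beta_s$. Fix a lattice $\Gamma=\mathbb Z+\tau\mathbb Z$, $\operatorname{Im}\tau>0$, and a number $c$ of infinite order in $\Sigma=\CC/\Gamma$. Put $c_{ss'}=c(\beta_s,\beta_{s'})/2$. Let $\theta$ be the odd Jacobi theta function with $\theta'(0)=1$, and let
\[
\varphi(u,\mu)=\frac{\theta(u+\mu)}{\theta(u)\theta(\mu)},\qquad f(u)=\frac{\theta(u+c)}{\theta(u)}.
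\]
A meromorphic function has \emph{exponent} $\mu$ if it is $1$-periodic and is multiplied by $e^{-2\pi\sqrt{-1}\mu}$ under $u\to u+\tau$. An example is $\varphi(u,\mu)$. A nonzero function with exponent $\mu\notin\Gamma$ has a pole.

Two points are \emph{linked} if their difference lies in $\Gamma+\QQ c$. We represent the points of $\Sigma$ by a set $X\subset\CC$ stable under adding $\QQ c$. The representatives can be chosen independently in different linkage classes.

For a set $\bt$ of coloured variables, $\deg\bt\in Q_+$ is the sum of the corresponding simple roots. For $u$ of colour $s$ and $v$ of colour $s'$ put
\[
\zeta(u,v)=\begin{cases}
\theta(u-v+c_{ss})/\theta(u-v),&s=s',\\
\operatorname{sgn}(s'-s)\,\theta(u-v+c_{ss'}),&s\ne s',\ c_{ss'}\ne0,\\
1,&c_{ss'}=0.
\end{cases}
\]
Thus $\zeta(u,v)/\zeta(v,u)=\theta(u-v+c_{ss'})/\theta(u-v-c_{ss'})$. A set in the argument of $\zeta$, or of a collection $\chi=(\chi_s(u))$ of functions of one variable, means the product over that set.

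Other functions $F(\bt)$ will be meromorphic and symmetric in each colour. Their poles lie on hyperplanes $t=\mathrm{const}$ (\emph{fixed poles}) or $t-t'=\mathrm{const}$ (\emph{diagonal poles}). The shuffle product
\[
(F\star G)(\bt)=\sum_{\rm part}\zeta(\bt_\so,\bt_\st)F(\bt_\so)G(\bt_\st)
\]
is a sum over the partitions of $\bt$. It is associative, and by symmetry it creates no diagonal poles.

A function $F$ of degree $m\in Q_+$ has \emph{type} $\lambda\in\mathfrak h^*$ if $F/\Delta$ has exponent $(\beta_s,\lambda+cm/2)$ in each variable of colour $s$. Here $\Delta$ is the product of $\theta(t-t')$ over the pairs of variables with colours $s<s'$ and $c_{ss'}\neq0$. In that case $w\mapsto F(\bt+w)$ has exponent
\[
[m]_\lambda=(m,\lambda+cm/2).
\]
The dynamical parameter $\lambda$ is always generic.

For a coloured point $x\in X$ and a holomorphic germ $g$ at $x$ define
\[
(\partial_{x,g}F)(\bt)=\Res_{u=x}\ g(u)\,\frac{F(\bt\cup u)}{\zeta(\bt,u)},
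\]
where $\bt$ is generic. This operation preserves the type and creates no diagonal poles. Directly from the definitions,
\begin{equation}\label{leib}
\partial_{x,g}(F\star G)=F\star\partial_{x,g}G\qquad\text{if $F$ has no fixed pole at $x$.}
\end{equation}
A composition $\partial_{x_k,g_k}\cdots\partial_{x_1,g_1}$ is a \emph{$k$-fold residue} supported at the multiset $p=\{x_1,\dots,x_k\}$. On functions of degree $\deg p$ it is a linear functional $v$, which we call a \emph{full residue}. On functions of higher degree it gives
\[
F_v(\bt)=v_{\bx}\bigl(F(\bt\cup\bx)/\zeta(\bt,\bx)\bigr).
\]
A holomorphic factor enters a residue only through a finite jet.

\subsection{Weight functions and $R$-matrices}

A \emph{highest weight} consists of $\Lambda_V\in\mathfrak h^*$ and nonzero meromorphic functions $\chi_s$ with exponents $c(\beta_s,\Lambda_V)$. For a coloured multiset $p$ of $N$ points of $X$, let $\cK_p=\cK^\chi_p$ be the span of the germs
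\begin{equation}\label{gen}
\sum_{\rm ord}g(t_1,\dots,t_N)\prod_{r<r'}\zeta(t_r,t_{r'})\prod_{r>k}\chi(t_r),\qquad0\le k\le N.
\end{equation}
The sum runs over all orderings of $\bt$. The function $g$ is holomorphic near each ordering of $p$, and is chosen independently near distinct orderings. These germs have no diagonal poles. Those with $k=N$ are holomorphic and form a subspace $\cS_p$.

We write $F\in\cK$ for a collection of germs $F\in\cK_p$, and we extend a single germ by zero near the other points. We call $F$ \emph{null} if all its full residues vanish.

Let $V_p$ be the space of functionals on $\cK_p$ spanned by the full residues, and put
\[
V=L(\chi)=\bigoplus_pV_p,\qquad V_\varnothing=\CC v_\varnothing.
\]
Vectors of $V_p$ have degree $\deg p$ and weight $\Lambda_V-\deg p$. Each successive residue meets finitely many poles of bounded order, so the weight spaces are finite-dimensional. A symmetric holomorphic germ $\gamma$ acts on $V_p$ by $\gamma(\hat x)v=v(\gamma\,\cdot)$, with the single eigenvalue $\gamma(p)$.

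\begin{prop}\label{interp}
{\rm(i)} If $F\in\cK$ and $\bt$ is generic, the function $\bx\mapsto F(\bt\cup\bx)/\zeta(\bt,\bx)$ belongs to $\cK$. Hence $F_v$ depends only on $v\in V$.

{\rm(ii)} If $F\in\cK$ is null, then $F\star Y$ is null for any function $Y$.

{\rm(iii)} The globally defined functions $F\in\cK$ of degree $m$ and type $\lambda$ form the dual space of the degree $m$ part of $V$.
\end{prop}

By (i) and (ii) there are operators $v\mapsto\partial_{x,g}\circ v$ and $E_{s,g}v=v(\,\cdot\star\chi_sg)$ on $V$. We collect the former into the currents
\[
\cF(u)=\sum_x\sum_{k\ge0}(u-x)^{-k-1}\,\partial_{x,(\cdot-x)^k},
\]
where $x$ has the colour of $u$. On each weight space $\cF(u)$ is a rational function.

By (iii) there is a unique $V$-valued \emph{weight function} $\BB_V(\bt|\lambda)$ of type $\lambda$, with components in $\cK$, such that $v(\BB_V)=v$ for all $v\in V$. Define operators on $V$ by $\cB(\bt|\lambda)v=(\BB_V)_v(\bt|\lambda)$, and define $\cA(\bt|\lambda)$ by
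\begin{equation}\label{inv}
\sum_{\rm part}\zeta(\bt_\so,\bt_\st)\,\cB(\bt_\so|\lambda)\,\cA(\bt_\st|\lambda+c\deg\bt_\so)=\delta_{\bt,\varnothing}.
\end{equation}
This product is associative and $\cB(\varnothing|\lambda)=1$. So $\cA$ exists, and \eqref{inv} also holds with $\cA$ and $\cB$ interchanged.

\begin{prop}\label{expl}
Let $\bt$ consist of $N$ variables and have degree $m$. For an ordering of $\bt$ put $m_r=\deg\{t_{r+1},\dots,t_N\}$ and $d_r=t_r-u_r$, where $u_r$ has the colour of $t_r$. Put $d_0=d_{N+1}=0$. Then
\begin{align*}
\cB(\bt|\lambda)&=\sum_{\rm ord}\prod_{r<r'}\zeta(t_{r'},t_r)\ \Res\ \prod_{r=1}^N\varphi\bigl(d_r-d_{r-1},[m_{r-1}]_\lambda\bigr)\,\cF(u_N)\cdots\cF(u_1),\\
\cA(\bt|\lambda)&=(-1)^N\sum_{\rm ord}\prod_{r<r'}\zeta(t_{r'},t_r)\ \Res\ \prod_{r=1}^N\varphi\bigl(d_r-d_{r+1},[m]_\lambda-[m_r]_\lambda\bigr)\,\cF(u_N)\cdots\cF(u_1),
\end{align*}
where $\Res$ is the sum of the residues in all $u_r$ at the poles of the currents.
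\end{prop}

\begin{prop}\label{yang}
Let $\g$ be a finite-dimensional simple Lie algebra, and let
$\chi_s(u)=\prod_{b}\theta(u-b+c_{ss})/\theta(u-b)$, where $b\in X$ runs over the roots of a polynomial $P_s$. Then $L(\chi)$ has the character of the finite-dimensional irreducible Yangian module with Drinfeld polynomials $P_s$.
\end{prop}

In tensor products we use the following convention: \emph{the dynamical argument of a vector or an operator is $\lambda-ch$, where $h$ is the total weight of the tensor factors on its left}. For $V=L(\chi)$ and $W=L(\chi')$ put
\begin{equation}\label{cop}
\BB_{V\otimes W}(\bt|\lambda)=\sum_{\rm part}\zeta(\bt_\so,\bt_\st)\,\chi(\bt_\st)\,\BB_V(\bt_\so|\lambda)\otimes\BB_W(\bt_\st|\lambda-ch^V),
\end{equation}
in short $\BB_{V\otimes W}=\BB_V\star\chi\BB_W$. The rule is associative if $V\otimes W$ is assigned the functions $\chi\chi'$. We call $V$ and $W$ \emph{separated} if no zero or pole of $\chi$ is linked to a zero or pole of $\chi'$.

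\begin{prop}\label{twist}
For separated $V$ and $W$, the formula $(v\boxtimes w)(F)=v_{\bx}w_{\by}F(\bx\cup\by)$ identifies $V\otimes W$ with $U=L(\chi\chi')$. One has
\[
\BB_{V\otimes W}=J_{V,W}(\lambda)\,\BB_U,\qquad J_{V,W}(\lambda)=\mathcal N(\lambda)\,D,\qquad D=\zeta(\hat x,\hat y)\chi(\hat y),
\]
where $\mathcal N(v\otimes w)=v(\BB_V\star\chi\,\cB_Ww)$. The operator $\mathcal N-1$ strictly lowers the degree in $V$, so $J_{V,W}$ is invertible.
\end{prop}

By iteration, $\BB_{V_1\otimes\dots\otimes V_N}=J\,\BB_{L(\chi^{1}\cdots\chi^{N})}$ with an invertible $J$, for pairwise separated $V_k=L(\chi^k)$. In particular the components of this function are linearly independent. The \emph{$R$-matrix} $\Rc_{V,W}(\lambda):V\otimes W\to W\otimes V$ is defined by
\begin{equation}\label{Rdef}
\Rc_{V,W}\,\BB_{V\otimes W}=\BB_{W\otimes V},\qquad\text{that is,}\qquad\Rc_{V,W}=J_{W,V}\,\mathbf P\,J_{V,W}^{-1},
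\end{equation}
where $\mathbf P$ is the flip. Linear independence gives $\Rc_{W,V}\Rc_{V,W}=1$ and the braid relation, which under our convention is the dynamical Yang--Baxter equation.

The spectral parameter enters through $V(z)=L(\chi(\cdot-z))$, identified with $V$ by translation. For generic $z_k$ the modules $V_k(z_k)$ are separated. The matrices $J$ and $\Rc$ are meromorphic in $\lambda$ and in the differences of the $z_k$.

\subsection{Elliptic integrable models}

An \emph{edge} of colour $s$ in $V$ is a pair of vectors $a,b$, each spanning a weight space, such that $E_{s,1}b=e\,a$ with $e\ne0$. Their supports have the form $p$ and $p\cup y$, with $y$ of colour $s$. A family $\cV$ of modules $L(\chi)$ is \emph{admissible} if
\begin{itemize}
\item its members contain edges of all colours, and
\item for each $0\ne m\in Q_+$, some member has a weight $\omega$ of multiplicity one with $c(\omega,m)\notin\Gamma$.
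\end{itemize}
Any modules may be added to an admissible family. The fundamental modules, for which one $\chi_s$ is $\theta(u+c_{ss})/\theta(u)$ and the others are $1$, form an admissible family for every $\g$.

For finite-dimensional $\g$ the second condition follows from the first. Moreover, in the modules of Proposition~\ref{yang}, any two weights of multiplicity one that differ by $\beta_s$ give an edge (see Section~\ref{secY}). Hence a single module suffices: the vector representation for the classical series, and the modules of dimensions $7,26,27,56,249$ \cite{CP} for $G_2,F_4,E_6,E_7,E_8$.

A \emph{model} over $\cV$ is a direct sum $\cH$ of weight spaces (finite-dimensional or Banach) with weight-preserving operators
\[
T_V(z|\lambda):\cH\otimes V(z)\to V(z)\otimes\cH,\qquad V\in\cV.
\]
They are meromorphic in $(z,\lambda)$ and satisfy
\begin{equation}\label{rtt}
(\Rc_{V,W}\otimes1)(1\otimes T_W)(T_V\otimes1)=(1\otimes T_V)(T_W\otimes1)(1\otimes\Rc_{V,W})
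\end{equation}
on $\cH\otimes V(z)\otimes W(z')$. If $\cV$ has infinite-dimensional members, we assume that the weights of $\cH$ are bounded above, so that all sums are finite. In a weight basis $v_i$ of $V$, with weights $\omega_i$, the monodromy entries are defined by $T_V(\psi\otimes v_j)=\sum_iv_i\otimes T_{i,j}\psi$.

We assume that $\cH$ has a \emph{reference state} $\vac$, of weight $\Lambda$:
\begin{equation}\label{vac}
T_V(z|\lambda)(\vac\otimes v)=K_V(z)v\otimes\vac+(\text{terms of lower degree in }V),
\end{equation}
with $K_V(z)$ invertible and independent of $\lambda$. We rescale $T_V$ so that $K_Vv_\varnothing=v_\varnothing$. Fix an edge $(a,b)$ of each colour $s$, with point $y$. The functional parameters of the model are
\[
\alpha_s(y+z)=K(a)/K(b),
\]
where $K(a)$ and $K(b)$ are the eigenvalues of $K_V(z)$. No periodicity of $\alpha_s$ is assumed.

Let $V_1,\dots,V_N$ be generic shifts of members of $\cV$, and let $U=V_1\boxtimes\dots\boxtimes V_N$. Put
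\begin{equation}\label{TU}
T_U=(J^{-1}\otimes1)\,T_{V_N}\cdots T_{V_1}\,(1\otimes J):\ \cH\otimes U\to U\otimes\cH.
\end{equation}
By \eqref{Rdef} and \eqref{rtt}, $T_U$ does not depend on the order of the factors. Let $M(u',u|\lambda)\in\cH$ be the coefficient of a basis vector $u'$ in $T_U(\vac\otimes u)$, for a basis adapted to $U=\bigoplus U_p$.

\begin{Def}\label{BV}
Let $\bt=\{t_1,\dots,t_N\}$ be generic. Let $V_k=L(\chi^k)$ be the module containing the chosen edge $(a_k,b_k)$ of the colour of $t_k$, shifted so that the supports of $a_k$ and $b_k$ are $p_k$ and $p_k\cup t_k$. Put $a=\boxtimes_ka_k$ and $b=\boxtimes_kb_k$, and let $\omega$ be the weight of $a$. The \emph{off-shell Bethe vector} is defined by
\begin{equation}\label{BVeq}
M(a,b|\lambda)=\BB(\bt|\lambda-c\omega)\ \prod_ke_kK(b_k)\prod_{k\ne l}\zeta(p_k,t_l)\chi^k(t_l).
\end{equation}
\end{Def}

Thus $\BB(\bt|\lambda)$ is a polynomial in the monodromy entries applied to $\vac$, and it is symmetric in each colour.

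\section{Monodromy matrix elements action}\label{sec3}

Let $V\in\cV$. In this section $\chi$, $\cA$, $\cB$ and the basis $v_i$ refer to $V(z)$, with $z$ generic. Represent each $v_l$ by a combination of full residues, and choose $H_k\in\cK$ with $v_l(H_k)=\delta_{kl}$. Put
\begin{equation}\label{Edef}
\EE_{k,l}(\bt|\mu)=(v_l)_{\bx}\Biggl(\sum_{\bx=\bx_\so\sqcup\bx_\st}
\frac{H_k(\bx_\so)\,\zeta(\bx_\so,\bt\cup\bx_\st)\,\chi(\bt\cup\bx_\st)}{\alpha(\bx)\,\zeta(\bt,\bx)}\ \BB(\bt\cup\bx_\st|\mu)\Biggr).
\end{equation}

\begin{thm}\label{main}
In any model over an admissible family, the Bethe vectors have no diagonal poles. For every $V\in\cV$ and all $i,j$,
\begin{equation}\label{action}
\begin{split}
T_{i,j}(z|\lambda)\,\BB(\bt|\lambda)&=\sum_{k,l}\sum_{\rm part}\alpha(\bt_\sth)\,\zeta(\bt_\so,\bt_\st)\zeta(\bt_\so,\bt_\sth)\zeta(\bt_\st,\bt_\sth)\ \cB_{i,k}(\bt_\so|\lambda)\\
&\qquad\times\cA_{l,j}\bigl(\bt_\sth|\lambda-c\Lambda+c\deg(\bt_\so\cup\bt_\st)\bigr)\ \EE_{k,l}(\bt_\st|\lambda-c\omega_i).
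\end{split}
\end{equation}
The inner sum runs over the partitions $\bt=\bt_\so\sqcup\bt_\st\sqcup\bt_\sth$ with $\deg\bt_\so=\omega_k-\omega_i$ and $\deg\bt_\sth=\omega_j-\omega_l$. The coefficients $\cA_{l,j}$ and $\cB_{i,k}$ do not depend on the model and are given by Proposition~\ref{expl}.
\end{thm}

\begin{rem}
The sums are finite. Since $\BB$ has no diagonal poles, $\EE_{k,l}(\bt|\mu)$ is a finite combination of Bethe vectors whose parameters are $\bt$ together with shifts of $z$, and of their derivatives in the added parameters. No derivatives occur for the vector representation of $\mathfrak o_{2n+1}$; see \eqref{Bn}. If $\omega_k=\omega_l$, then $\bx_\st=\varnothing$ and
\begin{equation}\label{Ediag}
\EE_{k,l}(\bt|\mu)=\left(\frac{\chi(\bt)\,\zeta(\hat x,\bt)}{\alpha(\hat x)\,\zeta(\bt,\hat x)}\right)_{k,l}\BB(\bt|\mu).
\end{equation}
For $\bt=\varnothing$ this gives $K_V=\alpha(\hat x)^{-1}$, which expresses all vacuum eigenvalues through the $\alpha_s$.
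\end{rem}

\begin{rem}
The theorem also gives the action of products of entries. The proof of \eqref{action} uses only the relation \eqref{exch} below, and this relation passes to the operator $T_U$ of \eqref{TU}. So \eqref{action} holds for $T_U$, and $T_{V_N}\cdots T_{V_1}$ is recovered from $T_U$ by the matrices $J$.
\end{rem}

\subsection{Exchange relation}

The product $\cH_1\otimes\cH_2$ of two models is a model, with monodromy $(T^{(1)}\otimes1)(1\otimes T^{(2)})$, reference state $\vac\otimes\vac$ and $K=K^{(1)}K^{(2)}$. We derive the theorem from two propositions.

\begin{prop}\label{comp}
The Bethe vectors of $\cH_1\otimes\cH_2$ are $\BB^{(1)}\star\alpha^{(1)}\BB^{(2)}$, in the sense of \eqref{cop}.
\end{prop}

\begin{prop}\label{same}
Any $W=L(\chi')$ is a model, with $T_V=\Rc_{W,V(z)}$, $\vac=v_\varnothing$ and $\alpha=\chi'$. Its Bethe vector is the weight function $\BB_W$.
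\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Relation \eqref{rtt} says that $T_V$ intertwines the monodromies of the models $\cH\otimes V(z)$ and $V(z)\otimes\cH$. It also maps the reference state of the first to that of the second. By Definition~\ref{BV} it maps Bethe vectors to Bethe vectors. The two propositions now give
\begin{equation}\label{exch}
T_V\,(\BB\star\alpha\BB_V)=\BB_V\star\chi\BB.
\end{equation}

Write \eqref{exch} for the set $\bt\cup\bx$, divide by $\alpha(\bx)\zeta(\bt,\bx)$, and apply $v_l$ in $\bx$. For generic $z$, the function $\alpha$ is invertible and $\BB$ has no fixed poles on the support of $v_l$. By \eqref{leib} we obtain
\begin{equation}\label{half}
T_V\sum_{\rm part}\zeta(\bt_\so,\bt_\st)\,\alpha(\bt_\st)\,\BB(\bt_\so|\lambda)\otimes\cB(\bt_\st|\lambda-c\Lambda+c\deg\bt_\so)v_l=\Phi_l(\bt|\lambda),
\end{equation}
where
\[
\Phi_l(\bt|\lambda)=(v_l)_{\bx}\,\frac{(\BB_V\star\chi\BB)(\bt\cup\bx)}{\alpha(\bx)\zeta(\bt,\bx)}=\sum_iv_i\otimes\Phi_{i,l}(\bt|\lambda).
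\]
Take \eqref{half} for a subset $\bt'\subset\bt$ with complement $\bt_\sth$, multiply it by the coefficient displayed below, and sum. By \eqref{inv}, the vector on which $T_V$ acts collapses to $\BB(\bt|\lambda)\otimes v_j$. Hence
\begin{equation}\label{step1}
T_V\bigl(\BB(\bt|\lambda)\otimes v_j\bigr)=\sum_l\sum_{\bt=\bt'\sqcup\bt_\sth}\zeta(\bt',\bt_\sth)\,\alpha(\bt_\sth)\,\cA_{l,j}(\bt_\sth|\lambda-c\Lambda+c\deg\bt')\,\Phi_l(\bt'|\lambda).
\end{equation}

A term of $\Phi_{i,l}$, before $v_l$ is applied, equals
\[
\zeta(\bt_\so,\bt_\st)\ \frac{\BB_{V,i}(\bt_\so\cup\bx_\so|\lambda)}{\zeta(\bt_\so,\bx_\so)}\
\frac{\zeta(\bx_\so,\bt_\st\cup\bx_\st)\,\chi(\bt_\st\cup\bx_\st)}{\alpha(\bx)\,\zeta(\bt_\st,\bx)}\ \BB(\bt_\st\cup\bx_\st|\lambda-c\omega_i).
\]
As a function of $\bx_\so$, the first fraction lies in $\cK$ and differs from $\sum_k\cB_{i,k}(\bt_\so|\lambda)H_k(\bx_\so)$ by a null element. By Proposition~\ref{interp}(ii) the difference does not contribute. Therefore
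\begin{equation}\label{step2}
\Phi_{i,l}(\bt|\lambda)=\sum_k\sum_{\rm part}\zeta(\bt_\so,\bt_\st)\,\cB_{i,k}(\bt_\so|\lambda)\,\EE_{k,l}(\bt_\st|\lambda-c\omega_i).
\end{equation}
Equations \eqref{step1} and \eqref{step2} give \eqref{action}. The system \eqref{step2} is unitriangular in $\EE$, so by \eqref{half} the vectors $\EE_{k,l}$ do not depend on the choices made in \eqref{Edef}.

So far diagonal poles of $\BB$ were allowed. Their positions do not depend on $\lambda$, since they come from \eqref{BVeq} at values of $\bt$ where the $V_k$ are not separated. Suppose that one occurs in degree $m$, with the least possible number of variables. Let $Y(\bt|\lambda)\ne0$ be the leading Laurent coefficient along its hyperplane. Choose $V\in\cV$ and a weight $\omega_i$ of multiplicity one with $c(\omega_i,m)\notin\Gamma$. Let $p$ be the support of $v_i\in V(z)$.

By \eqref{half}, \eqref{step2} and induction, $\EE$ has no diagonal poles for fewer variables. The same equations then show that $T_{i,i}\BB(\bt|\lambda)-\EE_{i,i}(\bt|\lambda-c\omega_i)$ has none. By \eqref{Ediag},
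\[
\alpha(p)\,T_{i,i}(z|\lambda)\,Y(\bt|\lambda)=\chi(\bt)\,\frac{\zeta(p,\bt)}{\zeta(\bt,p)}\ Y(\bt|\lambda-c\omega_i).
\]
The scalar on the right has exponent $-c(\omega_i,m)$ in $z$, so it has a pole. This pole moves when all of $\bt$ is translated, and translation preserves the hyperplane. But the poles in $z$ on the left lie in a discrete set independent of $\bt$. This contradiction completes the proof.
\end{proof}

\subsection{Eigenvalue property}

The trace of \eqref{action} confirms that the vectors $\BB$ solve the spectral problem. For finite-dimensional $V$, the transfer matrix acts on functions of $\lambda$ with values in the zero weight space of $\cH$ by
\[
(\mathcal T(z)\Psi)(\lambda)=\sum_iT_{i,i}(z|\lambda+c\omega_i)\,\Psi(\lambda+c\omega_i).
\]

\begin{prop}
Let $\eta\in\mathfrak h^*$ and $\deg\bt=\Lambda$. Assume that $\BB$ and $\alpha$ are regular at the subsets of $\bt$, and that all $\zeta(t,t')$ for distinct variables $t,t'\in\bt$ are finite and nonzero. If
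\[
e^{(\eta,\beta_s)}\alpha_s(t)=\frac{\zeta(t,\bt\setminus t)}{\zeta(\bt\setminus t,t)}
\]
for every $s$ and every $t\in\bt$ of colour $s$, then $\Psi=e^{(\eta,\lambda)/c}\,\BB(\bt|\lambda)$ satisfies
\[
\mathcal T(z)\Psi=\sum_p\dim V(z)_p\ e^{(\eta,\Lambda_V-\deg p)}\,\frac{\chi(\bt)\,\zeta(p,\bt)}{\alpha(p)\,\zeta(\bt,p)}\ \Psi.
\]
\end{prop}

\begin{proof}
In a term of the trace we have $\omega_i=\omega_l+\deg\bt_\sth$. The Bethe equations give
\[
e^{(\eta,\deg\bt_\sth)}\alpha(\bt_\sth)\,\zeta(\bt_\so\cup\bt_\st,\bt_\sth)=\zeta(\bt_\sth,\bt_\so\cup\bt_\st).
\]
So, apart from the factor $e^{(\eta,\lambda)/c}$, the term equals
\[
e^{(\eta,\omega_l)}\zeta(\bt_\so\cup\bt_\sth,\bt_\st)\,\zeta(\bt_\sth,\bt_\so)\,
\cA_{l,i}(\bt_\sth|\lambda+c\omega_l)\,\cB_{i,k}(\bt_\so|\lambda+c\omega_l+c\deg\bt_\sth)\,\EE_{k,l}(\bt_\st|\lambda).
\]
Sum over $i$, $\bt_\so$ and $\bt_\sth$, using \eqref{inv} in the opposite order. Only $\bt_\st=\bt$ and $k=l$ remain, and \eqref{Ediag} gives the eigenvalue.
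\end{proof}

\subsection{Action formulas for elliptic $\mathfrak o_{2n+1}$ models}\label{secB}

Let $n\ge2$ and $\kappa=n-1/2$. We use the labelling of \cite{LP}. The weights $\omega_1,\dots,\omega_n$ are orthonormal, $\omega_{-i}=-\omega_i$, $\omega_0=0$, and $\beta_s=\omega_s-\omega_{s+1}$ for $0\le s<n$. For $\mu\in\mathfrak h^*$ put $\mu_i=(\mu,\omega_i)$ if $i\ne0$, and $\mu_0=-c/2$. Introduce two points of each colour $s$,
\[
x_{-s}=z+(1-s)c/2,\qquad x_{s+1}=z+sc/2,
\]
and put $p_k=\{x_r:-n<r\le k\}$. The vector representation $V(z)$ has $\chi_{n-1}(u)=f(u-x_{1-n})$ and $\chi_s=1$ for $s<n-1$.

Inspection of the differences shows that, for $r<r'$, the value $\zeta(x_r,x_{r'})$ is finite and nonzero, while $\zeta(x_{r'},x_r)$ is finite and vanishes exactly when $r'=r+1$. Hence $v_k=\partial_{x_k,1}\cdots\partial_{x_{1-n},1}$ involves only simple poles and is nonzero on $\cK$. By Proposition~\ref{yang} the vectors $v_{-n}=v_\varnothing,\dots,v_n$ form a basis. The only nonzero matrix elements of the currents are $\cF(u)v_{k-1}=v_k/(u-x_k)$, with $u$ of the colour of $x_k$.

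For $\cV=\{V\}$, condition \eqref{vac} has the usual form: $T_{i,j}\vac=0$ for $i>j$, and $T_{i,i}(z|\lambda)$ acts on $\vac$ by a function of $z$.

We now compute \eqref{Edef}. The residues at $p_k$ remove $H_k$. Multiply and divide what remains by the product of $\zeta(u_r,u_{r'})$ over the remaining variables, $k<r<r'\le l$. The next residues are then those of $\chi(u)\zeta(p_{r-1},u)/\zeta(u,p_{r-1})$ at $u=x_r$. This function equals $f(u-x_r)$ for $r\ne1$, and $f(u-x_0)\theta(u-x_0-c/2)/\theta(u-x_1)$ for $r=1$. Its residue is $\theta(c)$ in both cases. Theorem~\ref{main} therefore reads
\begin{equation}\label{Bn}
\begin{split}
T_{i,j}(z|\lambda)\,\BB(\bt|\lambda)&=\sum_{\substack{k\le i,\ l\ge j\\k\le l}}\ \sum_{\rm part}
\frac{\theta(c)^{l-k}\ \zeta(\bt_\so,\bt_\st)\zeta(\bt_\so,\bt_\sth)\zeta(\bt_\st,\bt_\sth)}{\prod_{k<r<r'\le l}\zeta(x_r,x_{r'})}\ \cB_{i,k}(\bt_\so)\,\cA_{l,j}(\bt_\sth)\\
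&\qquad\times\frac{\alpha(\bt_\sth)}{\alpha(p_l)}\ \frac{\chi(\bt_\st)\,\zeta(p_k,\bt_\st)}{\zeta(\bt_\st,p_l)}\ \BB\bigl(\bt_\st\cup\{x_{k+1},\dots,x_l\}\,|\,\mu\bigr).
\end{split}
\end{equation}
Here $\mu=\lambda-c\omega_i$, $\nu=\lambda-c\omega_j-c(\Lambda-\deg\bt)$, and
\begin{align*}
\cB_{i,k}&=\sum_{\rm ord}\ \prod_{k<r<r'\le i}\zeta(t_{r'},t_r)\prod_{r=k+1}^i\varphi(d_r-d_{r-1},\mu_{r-1}-\mu_i),&d_k&=0,\\
\cA_{l,j}&=(-1)^{l-j}\sum_{\rm ord}\ \prod_{j<r<r'\le l}\zeta(t_{r'},t_r)\prod_{r=j+1}^l\varphi(d_r-d_{r+1},\nu_j-\nu_r),&d_{l+1}&=0.
\end{align*}
In these sums the elements of $\bt_\so$, respectively $\bt_\sth$, are numbered in all ways such that $t_r$ has the colour of $x_r$, and $d_r=t_r-x_r$.

It remains to identify the $R$-matrix. Write $\Rc(z)=\Rc_{V(0),V(z)}(\lambda)$ and $\Rc(z)(v_j\otimes v_k)=\sum\Rc^{ab}_{jk}\,v_a\otimes v_b$. For $k\ne i$ put $f_{ik}=f(\lambda_i-\lambda_k)$, except that $f_{i,0}=f(\lambda_i)$ and $f_{i,-i}=1$. Let
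\begin{equation}\label{rho}
\rho_i=(-1)^{n+i}\prod_{k<i}f_{ik},\qquad\rho'_i=(-1)^{n+i}\prod_{k>i}f_{ik},\qquad A_{ik}=\lambda_i+\lambda_k+c.
\end{equation}

\begin{prop}\label{JMO}
One has $\Rc^{jj}_{jj}=1$ for $j\neq0$. For $j\ne\pm k$ and $\sigma=\lambda-c\omega_j-c\omega_k$,
\[
\Rc^{jk}_{jk}=\frac{\theta(c)\,\theta(z+\sigma_j-\sigma_k)}{\theta(z+c)\,\theta(\sigma_j-\sigma_k)},\qquad
\Rc^{kj}_{jk}=\frac{\theta(z)}{\theta(z+c)}\times\begin{cases}1,&j<k,\\f(\sigma_j-\sigma_k)f(\sigma_k-\sigma_j),&j>k.\end{cases}
\]
For $(i,k)\ne(0,0)$,
\begin{equation}\label{R0}
\Rc^{-i,i}_{-k,k}=\frac{\theta(c)}{\theta(z+c)\,\theta(A_{ik})}\left(\delta_{ik}\,\theta(A_{ik}-z)+\rho_i\rho'_k\,\frac{\theta(z)\,\theta(z+\kappa c-A_{ik})}{\theta(z+\kappa c)}\right).
\end{equation}
The remaining entry $\Rc^{00}_{00}$ is determined by $\Rc(-z)\Rc(z)=1$.
\end{prop}

These are the $B_n^{(1)}$ face weights of \cite{JMO}, normalized by $\Rc^{jj}_{jj}=1$, in a gauge without square roots. In \cite{JMO} both entries $\Rc^{kj}_{jk}$ carry the factor $(f(\sigma_j-\sigma_k)f(\sigma_k-\sigma_j))^{1/2}$, and $\rho_i\rho'_k$ is replaced by $(G_iG_k)^{1/2}$ with $G_i=\rho_i\rho'_i$. The gauge transformation attaches the factor $(-1)^{\max(i,0)}\prod_{k<i}f_{ik}(\sigma)^{1/2}$ to the step $\sigma\to\sigma+c\omega_i$. So \eqref{Bn} is the action formula for the elliptic quantum group of $\mathfrak o_{2n+1}$ in the sense of \cite{F}.

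\subsection{Comparison with the rational case}

Scale $\theta(u)$ to $u$ and send $\lambda$ to infinity in a generic direction. Then $\varphi(u,\cdot)$ tends to $1/u$. After the above change of signs, $\Rc(z)$ tends to $z\mathbf PR(z)/(z+c)$, where $R$ is the rational $R$-matrix used in \cite{LP}.

Subtract $sc/2$ from all variables of colour $s$. The two added points of this colour become $z$ and $z_s=z-c(s-1/2)$. The terms of \eqref{Bn} are then labelled by partitions of the extended set $\bar w=\bt\cup p_n$ of \cite{LP}:
\[
\bar w_\so=\bt_\so\cup p_k,\qquad\bar w_\st=\bt_\st\cup(p_l\setminus p_k),\qquad\bar w_\sth=\bt_\sth\cup(p_n\setminus p_l).
\]
These subsets have exactly the cardinalities prescribed in \cite[Theorem 3.1]{LP}.

For $T_{-n,n}$ a single term is left. Divide $\BB(\bt)$ by the product of $(t-t'+c)/c$ over all ordered pairs of variables of the same colour $s\ge1$. The coefficient of this term then has the same dependence on $\bt$ as in \cite[Proposition 3.2]{LP}.

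\section{Bethe vectors and the shuffle algebra}\label{sec4}

We shall repeatedly use the following \emph{factorization property}. If no point of $p$ is linked to a point of $q$, then $\cK_{p\cup q}$ is spanned by the products
\begin{equation}\label{fact}
\gamma(\bx,\by)F(\bx)G(\by),\qquad F\in\cK_p,\quad G\in\cK_q,
\end{equation}
with $\gamma$ holomorphic and symmetric in each group. Indeed, the factors $\zeta(x,y)$ and $\zeta(y,x)$ are invertible near $p\cup q$ and can be absorbed into $g$ in \eqref{gen}. Also, holomorphic germs are generated by finitely many monomials over the symmetric ones. Similarly, $\cK^\chi_p$ does not change if $\chi$ is multiplied by functions invertible at the points of $p$. In particular $\cK_p=\cS_p$ if $\chi$ is invertible there.

\subsection{Proof of Proposition~\ref{interp}}

Fix $p$. Call a point $\bt_0$ good if none of its coordinates is linked to a point of $p$ or to a zero or pole of $\chi$. Part (i) follows from \eqref{fact} applied at $\bt_0\cup p$. We also see that $F_v\in\cS_{\bt_0}$ for good $\bt_0$ and $v\in V_p$.

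If $F_v$ is holomorphic, then it lies in $\cS_{\bt_0}$ for every $\bt_0$. Indeed, $\bt_0+w$ is good for all small $w$ outside a countable set. Since $\cS$ is translation invariant, $F_v(\cdot+w)\in\cS_{\bt_0}$ for these $w$. Letting $w\to0$, we find that $F_v$ belongs to $\cS_{\bt_0}$ modulo every power of the maximal ideal. Krull's intersection theorem gives the claim.

Let $\Sigma^{(m)}$ be the variety of coloured multisets of degree $m$ in $\Sigma$. Holomorphic symmetric functions of type $\lambda$ are the sections of a line bundle on it. The spaces $\cS_p$ form a coherent subsheaf $\cS_m$ of this bundle, locally generated by \eqref{gen} with monomials $g$. The spaces $\cK_p$ form a sheaf $\cK_m$ of meromorphic sections.

Let $N$ be the number of variables, and let $\cK^k\subset\cK_m$ be the subsheaf killed by all $(k+1)$-fold residues. Thus $\cK^{-1}=0$ and $\cK^N=\cK_m$. For $F\in\cK^k$ and a $k$-fold residue $v$, the function $F_v$ has no fixed poles. So it is holomorphic and belongs to $\cS$. We obtain a sequence of sheaves of vector spaces
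\begin{equation}\label{seq}
0\longrightarrow\cK^{k-1}\longrightarrow\cK^k\longrightarrow\bigoplus_{\#p=k}V_p^*\otimes\iota_{p*}\,\cS_{m-\deg p}\longrightarrow0,
\end{equation}
where $\iota_p(\bt)=\bt\cup p$ is a closed embedding and $F$ is sent to $v\mapsto F_v$. The sum is finite. For $S\in\cS$ and $G\in\cK_p$, the product $S\star G$ lies in $\cK$. By \eqref{leib} it lies in $\cK^k$ and is sent to $v\mapsto v(G)S$. Hence \eqref{seq} is exact.

It follows that a null germ is a finite sum of products $S\star G$ with $S\in\cS$ of nonzero degree. By \eqref{leib}, every $S\star(G\star Y)$ is null, because $G\star Y$ has fewer variables than there are residues. This proves (ii).

For $m\ne0$ consider the automorphism $(w,\bt)\mapsto(w,\bt+w)$ of $\Sigma\times\Sigma^{(m)}$. It pulls $\mathcal O_\Sigma\boxtimes\cS_m$ back to $\mathcal P\boxtimes\cS_m$, where $\mathcal P$ is the line bundle of functions with exponent $[m]_\lambda$. For generic $\lambda$ this bundle is nontrivial of degree zero, so it has no cohomology. By the K\"unneth formula, $\cS_m$ has no cohomology either.

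Then \eqref{seq} shows that $\cK^{N-1}$ has no cohomology. For $k=N$ it gives $H^0(\cK_m)=\bigoplus_{\deg p=m}V_p^*$, which is (iii).\qed

\subsection{Proof of Proposition~\ref{expl}}

The function $\cB$ has type $\lambda$ and only fixed poles. By \eqref{inv} and induction, so does $\cA$. For any such function $F$ of degree $m\neq0$, the function $w\mapsto\varphi(-w,[m]_\lambda)F(\bt+w)$ is elliptic. Its residues sum to zero, so
\begin{equation}\label{cauchy}
F(\bt)=\sum_{t\in\bt}\ \sum_{x\in X}\ \Res_{u=x}\ \varphi(t-u,[m]_\lambda)\,F(\bt+u-t).
\end{equation}
Let $u$ have colour $s$. Modulo functions regular at $u=x$,
\begin{equation}\label{polar}
\frac{\cB(\bt\cup u|\lambda)}{\zeta(\bt,u)}\equiv\cB(\bt|\lambda)\,\cF(u),\qquad
\frac{\cA(\bt\cup u|\lambda)}{\zeta(u,\bt)}\equiv-\cF(u)\,\cA(\bt|\lambda+c\beta_s).
\end{equation}
The first relation is the definition of $\cB$ and $\cF$. For the second, write \eqref{inv} for $\bt\cup u$, with $\lambda'=\lambda+c\deg\bt_\so$:
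\[
\sum_{\rm part}\zeta(\bt_\so,\bt_\st\cup u)\,\zeta(u,\bt_\st)\left[\frac{\cB(\bt_\so\cup u|\lambda)}{\zeta(\bt_\so,u)}\,\cA(\bt_\st|\lambda'+c\beta_s)+\cB(\bt_\so|\lambda)\,\frac{\cA(\bt_\st\cup u|\lambda')}{\zeta(u,\bt_\st)}\right]=0.
\]
By induction the brackets with $\bt_\so\ne\varnothing$ are regular at $u=x$. Hence so is the remaining bracket, which is the claim.

Substitute \eqref{polar} into \eqref{cauchy} and iterate. For $\cB$ the variables are removed in the order $t_1,t_2,\dots$, and for $\cA$ in the order $t_N,t_{N-1},\dots$. In the second case use $[m-m_r]_{\lambda+cm_r}=[m]_\lambda-[m_r]_\lambda$. This gives the stated formulas.\qed

\subsection{Proof of Proposition~\ref{yang}}\label{secY}

Near points with coordinates in $X$, replacing $\theta(u)$ by $u$ changes $\zeta$ and $\chi$ by invertible factors. These can be absorbed into the functions $g$. So the spaces $\cK_p$ and $V_p$ do not change, and we may use the rational functions.

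For polynomials $g$ put $F_{s,g}=\sum_x\partial_{x,g}$, summed over the points of colour $s$. Put $\xi_s(u)=\chi_s(u)\zeta(\hat x,u)/\zeta(u,\hat x)$, expanded at $u=\infty$. Then $\xi_s(u)v_\varnothing=\chi_s(u)v_\varnothing$, and
\begin{gather*}
\xi_s(u)F_{s',g}=F_{s',\tilde g}\,\xi_s(u),\qquad\tilde g(w)=g(w)\,\frac{u-w-c_{ss'}}{u-w+c_{ss'}},\\
[E_{s,g},F_{s',g'}]=\delta_{ss'}\sum_x\Res_{u=x}g(u)g'(u)\xi_s(u).
\end{gather*}
To see the last relation, evaluate $F_{s',g'}v$ on $G\star\chi_sg$. The term in which the variable of the last residue is the argument of $\chi_sg$ gives the right-hand side. The other terms give $F_{s',g'}E_{s,g}v$.

These relations also hold in the Yangian \cite{D,GTL2}, with $E_{s,u^k}=c\,x^+_{s,k}$ and $F_{s,u^k}=x^-_{s,k}$. They determine the coefficient of the highest vector in every expression $E\cdots EF\cdots Fv_\varnothing$. In the irreducible Yangian module, the rank of this pairing in a given degree is the dimension of the weight space.

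The same is true in $V$. It is spanned by the vectors $F\cdots Fv_\varnothing$. The germs \eqref{gen} with $k>0$ are null by \eqref{leib}. So a nonzero homogeneous $v$ does not vanish on some product $\chi g_1\star\dots\star\chi g_N$ with polynomial $g_r$, and hence pairs nontrivially with some $E\cdots E$. Thus $V$ is identified with the irreducible Yangian module of highest weight $P_s(u+c_{ss})/P_s(u)$, which is finite-dimensional by \cite{D}.\qed

\medskip
We add an identity valid in any $L(\chi)$. Let $a\in V_p$ and $b\in V_{p\cup y}$ span weight spaces, and let $E_{s,1}b=e\,a$. Take $H\in\cK_p$ with $a(H)=1$. For $\gamma$ holomorphic and symmetric in its first argument,
\begin{equation}\label{eval}
b_{\bx}\Bigl(\sum_{u\in\bx}H(\bx\setminus u)\,\zeta(\bx\setminus u,u)\,\chi(u)\,\gamma(\bx\setminus u,u)\Bigr)=e\,\gamma(p,y).
\end{equation}
Indeed, since $\dim V_p=1$, a symmetric function of $\bx\setminus u$ may be replaced by its value at $p$, by Proposition~\ref{interp}(ii). Since $\dim V_{p\cup y}=1$, a symmetric function of $\bx$ may be replaced by its value at $p\cup y$. Finally, $u$ is the difference of two such functions, namely the sums of the variables in $\bx$ and in $\bx\setminus u$.

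In a finite-dimensional $\g$-module, the raising operator between weights $\omega-\beta_s$ and $\omega$ is injective or surjective. It is therefore nonzero when both weights have multiplicity one. By \eqref{eval} it stays nonzero when the theta functions are restored, so these two weights give an edge.

\subsection{Proof of Proposition~\ref{twist}}

Write a multiset as $p\cup q$, where $p$ consists of the points linked to zeros or poles of $\chi$. By \eqref{fact}, $\cK^{\chi\chi'}_{p\cup q}$ is generated by $\cK^\chi_p\cdot\cK^{\chi'}_q$. The factors $\zeta$ between the two groups are invertible, so residues in the two groups can be taken independently. Hence $U_{p\cup q}=V_p\otimes W_q$.

Near subsets of $p\cup q$, the components of $\BB_V$ are sums of products of elements of $\cK^\chi$ in $\bx$ and of $\cS$ in $\by$, with holomorphic coefficients. The components of $\chi\BB_W$ are similar sums with $\chi\cS$ in $\bx$ and $\cK^{\chi'}$ in $\by$. From \eqref{gen} we have $\cK^\chi\star\chi\cS\subset\cK^\chi$ and $\cS\star\cK^{\chi'}\subset\cK^{\chi'}$. So the components of $\BB_{V\otimes W}$ lie in $\cK^{\chi\chi'}$.

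The shift in \eqref{cop} makes these components of type $\lambda$. By Proposition~\ref{interp}(iii), $\BB_{V\otimes W}=J\BB_U$ with $J(v\boxtimes w)=v_{\bx}w_{\by}\BB_{V\otimes W}(\bx\cup\by)$. The function $\BB_V$ has no fixed poles on the support of $w$, so \eqref{leib} gives $J=\mathcal ND$. In $\mathcal N$, the term in which all variables enter $\BB_V$ is the identity. The other terms lower the degree in $V$.\qed

\subsection{Proof of Proposition~\ref{comp}}

Let $U=V\boxtimes U'$, where $V=L(\chi)$ is any one of the factors. Since the order is irrelevant,
\[
T_U=(J_{V,U'}^{-1}\otimes1)\,T_{U'}T_V\,(1\otimes J_{V,U'}).
\]
By \eqref{vac} and Proposition~\ref{twist}, the map $u\mapsto T_U(\vac\otimes u)$ can only preserve or lower the degree in $V$. In the part preserving this degree, $J$ acts as $D$ and $T_V$ acts as $K_V$. Let $v\in V_p$ span the weight space of weight $\omega$, and let $u'$ and $u$ span $U'_q$ and $U'_{q\cup\bt'}$. Then
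\begin{equation}\label{remove}
M(v\boxtimes u',v\boxtimes u|\lambda)=K(v)\,\zeta(p,\bt')\,\chi(\bt')\,M(u',u|\lambda-c\omega).
\end{equation}

In the product of two models,
\[
M(a,b|\lambda)=\sum_uM^{(1)}(a,u|\lambda)\otimes M^{(2)}(u,b|\lambda-c\Lambda^{(1)}).
\]
The degree of $u$ in each $V_k$ lies between the degrees of $a_k$ and $b_k$. So the sum runs over partitions of $\bt$: the $k$-th factor of $u$ is $b_k$ for $t_k\in\bt_\so$ and $a_k$ for $t_k\in\bt_\st$.

Use \eqref{remove} to delete from $M^{(1)}$ the factors with $t_k\in\bt_\st$, and from $M^{(2)}$ those with $t_k\in\bt_\so$. This produces the coefficient
\[
\prod_{t_k\in\bt_\st}K^{(1)}(a_k)\,\zeta(p_k,\bt_\so)\,\chi^k(\bt_\so)\ \prod_{t_k\in\bt_\so}K^{(2)}(b_k)\,\zeta(p_k\cup t_k,\bt_\st)\,\chi^k(\bt_\st).
\]
Now apply \eqref{BVeq} in all three models. The normalizing factors cancel, except for $\zeta(\bt_\so,\bt_\st)\,\alpha^{(1)}(\bt_\st)$. Let $\omega$ be the weight of $a$ and put $\lambda'=\lambda-c\omega$. The two Bethe vectors then have the dynamical arguments $\lambda'$ and $\lambda'-c(\Lambda^{(1)}-\deg\bt_\so)$, as required by \eqref{cop}.\qed

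\subsection{Proof of Proposition~\ref{same}}

For $\cH=W$, relation \eqref{rtt} is the braid relation. From \eqref{Rdef} and \eqref{TU} we get $T_U\BB_{W\otimes U}=\BB_{U\otimes W}$. Divide by $\chi'(\bx)$ and apply a full residue $u\in U$. By \eqref{leib},
\[
T_U(v_\varnothing\otimes u)=u_{\bx}\bigl((\BB_U\star\chi_U\BB_W)(\bx)/\chi'(\bx)\bigr),\qquad\chi_U=\prod_k\chi^k.
\]
For a single factor this is \eqref{vac} with $K=\chi'(\hat x)^{-1}$. Hence $\alpha=\chi'$.

Now take $u=b$ as in Definition~\ref{BV}, and extract the coefficient of $a$. By Proposition~\ref{interp}(ii) we may replace the corresponding component of $\BB_U$ by $\prod_kH^k$, where $H^k\in\cK_{p_k}$ and $a_k(H^k)=1$. Apply \eqref{eval} once for each $k$. The result is
\[
M(a,b|\lambda)=\BB_W(\bt|\lambda-c\omega)\prod_k\frac{e_k}{\chi'(p_k\cup t_k)}\prod_{k\ne l}\zeta(p_k,t_l)\chi^k(t_l).
\]
Comparison with \eqref{BVeq} gives $\BB=\BB_W$.\qed

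\subsection{Proof of Proposition~\ref{JMO}}

We regard $\Rc(z)$ as the monodromy of the model $\cH=V(0)$. Its points are $y_r=x_r-z$, and its only nontrivial functional parameter is $\alpha_{n-1}(u)=f(u-y_{1-n})$.

\emph{Poles.} Multiply $\BB_{V(0)\otimes V(z)}$ and $\BB_{V(z)\otimes V(0)}$ by $\theta(u-y_{1-n})\theta(u-x_{1-n})$ for every variable $u$ of colour $n-1$. The two results are entire in all variables and in $z$, and they coincide at $z=0$. In \eqref{half}, the vector on which $T_V$ acts and the vector $\Phi_l$ are their values at $\bt\cup p_l$, divided by the same factor. The part of this factor independent of $\bt$ is a constant times $\prod\theta(x-y_{1-n}+c)$, taken over $x\in p_l$ of colour $n-1$.

The vectors on which $T_V$ acts span $V\otimes V$ by \eqref{inv}, and for generic $\bt$ they are regular near any given $z$. Hence $\Rc(0)=1$, and modulo $\Gamma$ the matrix $\Rc(z)$ has at most simple poles at $z=-c$ and $z=-\kappa c$.

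\emph{The residue at $z=-\kappa c$.} At this point $(y_r-x_{r'})/c\ge1$ for all $r,r'$. So both matrices $\mathcal N$ in \eqref{Rdef} are regular. Between them stands the diagonal operator whose value on $v_j\boxtimes v_k$ is
\begin{equation}\label{ratio}
\frac{\zeta(p_k,q_j)\,\chi(q_j)}{\zeta(q_j,p_k)\,\alpha(p_k)},\qquad q_j=\{y_r:r\le j\}.
\end{equation}
Its only possible pole comes from $\alpha(p_n)^{-1}$. For $j>-n$ this pole is cancelled by the zero of $\zeta(x_n,y_{1-n})$. Thus the residue of $\Rc$ lives in the zero weight block and has rank at most one.

\emph{Exponents.} The $(j,k)$ component of $\BB_{V(0)\otimes V(z)}$ has exponent $\sigma_k-\sigma_{-n}$ in $z$. The $(a,b)$ component of $\BB_{V(z)\otimes V(0)}$ has exponent $\sigma_a-\sigma_{-n}+c(\omega_a,\omega_b)-c$. So $\Rc^{ab}_{jk}$ has exponent $\sigma_a-\sigma_k+c(\omega_a,\omega_b)-c$.

A function that vanishes at $0$ and has at most a simple pole at $-c$ is zero, unless its exponent is $-c$ modulo $\Gamma$. This determines $\Rc^{jj}_{jj}$ and $\Rc^{jk}_{jk}$. It also gives \eqref{R0}, with $\rho_i\rho'_k$ defined for now as a factorization of the residue at $-\kappa c$.

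The entries $\Rc^{kj}_{jk}$ have exponent $-c$ and are multiples of $\theta(z)/\theta(z+c)$. For $j<k$, triangularity shows that the entry equals \eqref{ratio}. This is a product of ratios $\theta(z+rc)/\theta(z+r'c)$ with $r,r'\in\QQ$, so the multiple is $1$. For $j>k$ the multiple follows from unitarity and the identity $\theta(u+v)\theta(u-v)=\theta(u)^2\theta(v)^2(\wp(v)-\wp(u))$.

\emph{The factors $\rho_i$ and $\rho'_i$.} Since $\Rc^{n,-n}_{-n,n}=\alpha(p_n)^{-1}$, we may normalize $\rho_{-n}=\rho'_n=1$. Formula \eqref{Bn} gives
\begin{align*}
\Rc^{-i,i}_{-n,n}&=\frac{\theta(c)^{n+i}}{\alpha(p_n)}\,\varphi(z+\kappa c-c,\lambda_{-n}-\lambda_i)\prod_{-n<k<i}\varphi(-c,\lambda_k-\lambda_i),&&-n<i\le0,\\
\Rc^{n,-n}_{-i,i}&=\frac{(-\theta(c))^{n-i}}{\alpha(p_n)}\,\varphi(c-\kappa c-z,\lambda_i-\lambda_n)\prod_{i<k<n}\varphi(c,\lambda_i-\lambda_k),&&0\le i<n.
\end{align*}
The first line is the case $\bt=\varnothing$. For the second, apply the residue $v_{-i}\in V(0)$ in $\bt$; by \eqref{leib} only $\bt_\sth=\bt$ contributes. In both cases the colours are distinct, so there is a single ordering. Comparison with \eqref{R0} proves \eqref{rho} for $\rho_i$ with $i\le0$ and for $\rho'_i$ with $i\ge0$. In particular $\rho_0\rho_0'=1$.

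It remains to find $G_k=\rho_k\rho'_k$ for $k\ne0$. By unitarity, $\Rc(\kappa c)$ annihilates the residue at $-\kappa c$ from both sides. Using row $i$ for $i<0$ and column $i$ for $i>0$, we get
\begin{equation}\label{sys}
\sum_{k=-n}^nG_k\,\frac{\theta(A_{ik}-2\kappa c)}{\theta(A_{ik})}=\frac{\theta(2\kappa c)\,\theta(A_{ii}-\kappa c)}{\theta(\kappa c)\,\theta(A_{ii})},\qquad i\ne0.
\end{equation}
The matrix of this system in the $2n$ unknowns is an elliptic Cauchy matrix. By the Frobenius formula, its determinant is a nonzero multiple of $\theta(2nc-2\kappa c)=\theta(c)$. So the solution is unique.

To check that the values \eqref{rho} solve \eqref{sys}, consider the elliptic function
\[
\frac{\theta(u+\lambda_i+c-2\kappa c)}{\theta(u+\lambda_i+c)\,\theta(2u+c)}
\left[\frac{\theta(2u)f(u)}{\theta(c)}\prod_{k\ne0}f(u-\lambda_k)+\frac{\theta(2u+c+\kappa c)}{\theta(\kappa c)}\right].
\]
The bracket vanishes when $u+c/2$ is a nonzero half-period. The residues at $u=\lambda_k$, $-n\le k\le n$, are the terms on the left of \eqref{sys}. The residue at $u=-\lambda_i-c$ is minus the right-hand side. There are no other poles, and \eqref{sys} follows.\qed

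\section{Conclusion}

We have proved a finite formula for the action of all monodromy entries, and of their products, on off-shell Bethe vectors of elliptic models of any Lie type. For $\mathfrak o_{2n+1}$ it is the explicit sum \eqref{Bn}, valid for every model with the Jimbo--Miwa--Okado $R$-matrix and a reference state.

We have assumed that $c$ has infinite order on the curve and that the vacuum eigenvalues do not depend on $\lambda$. We have matched the $R$-matrices \eqref{Rdef} with published face weights only for the vector representation of $\mathfrak o_{2n+1}$. We expect them to be gauge equivalent in general to those of \cite{JKOS,K}, but this is neither proved nor used here. A natural next step is to apply \eqref{action} to scalar products and form factors in face models.

\end{document}
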